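\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\hd{\dim_{\mathcal H}}
\def\kk{\mathfrak k}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title[Full-dimensional simplices]{The Mattila--Sj\"olin threshold\\ for full-dimensional simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an error $O(1/d)$, the Hausdorff dimension needed to ensure that the congruence classes of $d$-simplices with vertices in a compact set $E\subset\R^d$ have nonempty interior. We show that (i) for $d\ge5$, it suffices that $\hd(E)>d-\frac12+\frac5{2(d+1)}$; and (ii) for all $d\ge2$, there are sets of dimension $d-\frac12$ for which the interior is empty. It follows that (iii) for $d\ge 4$, the threshold for nonempty interior is strictly larger than the threshold for positive Lebesgue measure. The proof of (i) divides the vertices into two halves, chosen according to frequency, and exploits the failure of the rotations about the two corresponding faces to commute.
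\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A theorem of Mattila--Sj\"olin type says that a set of configurations has nonempty interior once the set generating them has large enough Hausdorff dimension. For congruence classes of simplices, the known sufficient dimensions have been far from the known counterexamples. This paper nearly closes the gap for simplices with $d+1$ vertices in $\R^d$.
\medskip

The subject goes back to Steinhaus \cite{St20}, who showed that $E-E$ contains a ball if $E\subset\R^d$ has positive measure. Falconer \cite{Fa85} proved that the distance set of a compact $E\subset\R^d$, $d\ge2$, has positive measure when $\hd(E)>(d+1)/2$, and Mattila and Sj\"olin \cite{MS99} proved that it then contains an interval. Falconer's conjecture, that $\hd(E)>d/2$ suffices for positive measure, is the subject of the recent proof in \cite{OAI26}; see also \cite{ILLLR26}. For $1\le k\le d$, the analogous object for $k$-simplices is
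$$\Delta_k(E):=\Big\{\big(|x_i-x_j|\big)_{0\le i<j\le k}\,:\,x_0,\dots,x_k\in E\Big\}\subset\R^{k(k+1)/2}.$$
Greenleaf, Iosevich, Liu and Palsson \cite[Thm. 1.5]{GILP15} showed, for $2\le k\le d$, that
\begin{equation}\label{eqn gilp}
\hd(E)>\frac{dk+1}{k+1}\quad\Longrightarrow\quad \Delta_k(E)\text{ has positive Lebesgue measure;}
\end{equation}
see \cite{PSX26} for recent work on this question.
\medskip

Nonempty interior for general configurations was studied by Greenleaf, Iosevich and Taylor \cite{GIT21,GIT22,GIT24}. They split the points into two groups and apply $L^2$ estimates for the resulting Fourier integral operators. In \cite{GIT24} the splitting may depend on the frequency. This recovers the theorem of Palsson and Romero Acosta \cite{PRA23} that $\Int\Delta_2(E)\neq\emptyset$ if $\hd(E)>(2d+3)/3$; see \cite{IPP26} for a further use of the method. It is noted in \cite{GIT24} that the required hypotheses seem to fail for higher dimensional simplices, and the question is raised whether microlocal methods can treat them.

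By a different argument, building on \cite{IL16,IM20}, Palsson and Romero Acosta \cite{PRA22} obtained nonempty interior for all $2\le k<d$, with thresholds no smaller than $d-\frac1{k-1}$. The case $k=d$ is not covered. There the other vertices determine the last one up to a reflection, so that no sphere remains over which to average. In fact no threshold below $d$ exists when $k=d=2$, by examples of Falconer and Maga \cite[Thm. 6.2]{Ma17}. In higher dimensions, \cite{PRA22} points out that there were no counterexamples beyond those for positive measure, and poses the problem of whether the two thresholds differ.
\medskip

The purpose of this paper is to treat $k=d$, with a threshold that is asymptotically sharp. We call a nonzero, compactly supported measure $\mu$ \emph{$s$-Frostman} if $\mu(B(x,\rho))\le C\rho^s$ for all $x$ and $\rho>0$.
\medskip

\emph{Congruence classes of $d$-simplices in $\R^d$:} Put
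\begin{equation}\label{eqn sd}
s_d:=d-\frac{\lfloor (d+1)/2\rfloor-2}{d+1}=
\begin{cases}
d-\frac12+\frac2{d+1},& d\text{ odd},\\[2pt]
d-\frac12+\frac5{2(d+1)},& d\text{ even}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm main}
If $E\subset\R^d$, $d\ge5$, is compact and $\hd(E)>s_d$, then $\Int\Delta_d(E)\ne\emptyset$.

Moreover, if $\mu$ is an $s$-Frostman measure on $E$ with $s>s_d$, then the edge lengths of $\mu^{d+1}$-almost every simplex form an interior point of $\Delta_d(E)$.
\end{theorem}

For the proof, see Sec. \ref{sec simplices}. Under the same hypothesis, $\Delta_k(E)$ has nonempty interior for every $k\le d$, as does the set of similarity classes of $d$-simplices, since these are images of $\Delta_d(E)$ under open maps.
\medskip

\emph{Nowhere dense sets of congruence classes:} The constant $\frac12$ in \eqref{eqn sd} cannot be increased. In Sec. \ref{sec example} we derive the following from a construction of M\'ath\'e \cite{Ma17}.

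\begin{theorem}\label{thm example}
For each $d\ge2$ there is a compact $E\subset\R^d$ with $\hd(E)=d-\frac12$ such that $\Delta_d(E)$ is nowhere dense. For $d\ge4$, this $\Delta_d(E)$ has positive Lebesgue measure.
\end{theorem}

\emph{Positive measure versus nonempty interior:} Let $\alpha_d$ be the infimum of the $s$ such that $\Delta_d(E)$ has positive measure for all compact $E\subset\R^d$ with $\hd(E)>s$. Define $\beta_d$ in the same way for nonempty interior. Combining the two theorems with \eqref{eqn gilp} and the example of a cube in a hyperplane gives:

\begin{corollary}\label{cor thresholds}
For $d\ge5$,
$$d-1\le\alpha_d\le d-1+\frac2{d+1}<d-\frac12\le\beta_d\le d-\frac12+\frac5{2(d+1)}.$$
In particular, $d-\beta_d\to\frac12$ while $d-\alpha_d\to1$. The inequality $\alpha_d<\beta_d$ also holds for $d=4$.
\end{corollary}

We do not find the exact value of $\beta_d$, and our method gives no upper bound for $d=3,4$.
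\medskip

The numbers in \eqref{eqn sd} arise as follows. Divide the vertices into halves $X$ and $Y$. If $E$ has codimension $\kappa$, an $L^2$ estimate at frequency $R$ loses $R^{\kappa/2}$ at each vertex. Rotations about the face $X$ move only $Y$, and vice versa. Their commutators define a bilinear form, and if this has rank $r$ we gain $R^{-r/2}$. The form is very degenerate at some frequencies, but we show that a suitable partition always gives $r\ge\lfloor(d+1)/2\rfloor-2$. The gain exceeds the loss when $(d+1)\kappa<r$.

Letting the partition depend on the frequency is the idea of \cite{GIT24}, and the gain is of the kind given by H\"ormander's $L^2$ estimate for degenerate Fourier integral operators \cite[\S25.3]{Ho85}. We prove what we need directly. The framework is set up in Sec. \ref{sec framework}, and an estimate for the faces is proved in Sec. \ref{sec faces}.

\section{Configuration sets and rigid motions}\label{sec framework}

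We write $e(t)=e^{2\pi it}$ and $\Phi(x)=(|x_i-x_j|)_{i<j}$ for $x=(x_0,\dots,x_d)\in(\R^d)^{d+1}$, so that $\Delta_d(E)=\Phi(E^{d+1})$. A tuple is \emph{nondegenerate} if it is affinely independent. On the nondegenerate tuples $\Phi$ is a submersion, and hence an open map.

Let $G$ be the group of orientation preserving rigid motions $gx=g'x+b$, with its bi-invariant Haar measure $dg=dg'\,db$. Its Lie algebra consists of the affine vector fields $Z(x)=Z'x+b$ with $Z'$ antisymmetric. Throughout, a prime on $g$ or on a vector field denotes the linear part. Set
$$\partial_ZF(g)=\frac{d}{ds}F\big(g\exp(sZ)\big)\Big|_{s=0}.$$
Since $dg$ is right invariant, one can integrate by parts with $\partial_Z$. For $x\in\R^d$ and $m\ge1$,
\begin{equation}\label{eqn deriv}
\partial_Z^m(gx)=g'(Z')^{m-1}Z(x).
\end{equation}

For a nondegenerate $u=(u_0,\dots,u_d)$, let $\ell_0,\dots,\ell_d$ be the barycentric coordinates, that is, the affine functions with $\ell_i(u_j)=\delta_{ij}$, and let $v_i=\nabla\ell_i$. Then $\sum v_i=0$, and any $d$ of the $v_i$ form a basis of $\R^d$. The vector field
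\begin{equation}\label{eqn Zij}
Z^u_{ij}(x):=\ell_i(x)v_j-\ell_j(x)v_i
\end{equation}
has antisymmetric linear part, depends smoothly on $u$, and vanishes at every vertex except $u_i$ and $u_j$. For $S\subset\{0,\dots,d\}$, let $\kk^u_S$ be the span of the $Z^u_{ij}$ with $i,j\in S$. The flows of its elements fix each $u_l$ with $l\notin S$.

\begin{definition}\label{def omega}
A partition $(X\,|\,Y)$ of $\{0,\dots,d\}$ is \emph{balanced} if $|X|,|Y|\le(d+2)/2$. Given such a partition, a nondegenerate $p$, and $\xi=(\xi_0,\dots,\xi_d)\in(\R^d)^{d+1}$, the \emph{commutator form} is
$$\omega(A,B):=\sum_{j\in Y}\xi_j\cdot B'A(p_j),\qquad A\in\kk^p_Y,\ B\in\kk^p_X.$$
Let $r(p)$ be the largest $r$ such that, for every $\xi\ne0$, some balanced partition has $\rank\omega\ge r$.
\end{definition}

Since $B(p_j)=0$ for $j\in Y$, the vector $B'A(p_j)$ is the value at $p_j$ of the Lie bracket of $A$ and $B$.

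\begin{theorem}\label{thm partition}
Let $0<\kappa<\frac12$, and let $\mu$ be a $(d-\kappa)$-Frostman measure on a compact set $E\subset\R^d$. Suppose that $p\in(\supp\mu)^{d+1}$ is nondegenerate and that
$$r(p)>(d+1)\kappa.$$
Then $\Phi(x)\in\Int\Delta_d(E)$ for $\mu^{d+1}$-almost every $x$ in some neighborhood of $p$.
\end{theorem}

The hypothesis that the partition be balanced is used through the next estimate, which is proved in Sec. \ref{sec faces}.

\begin{proposition}\label{prop faces}
Let $0<\kappa<\frac12$ and $1\le k\le(d+2)/2$. Let $\mu_1,\dots,\mu_k$ be $(d-\kappa)$-Frostman measures with pairwise disjoint supports. Then, uniformly in $\delta>0$ and in $(t_{ij})\in\R^{k(k-1)/2}$,
$$(\mu_1\times\cdots\times\mu_k)\Big\{x:\ \big||x_i-x_j|^2-t_{ij}\big|\le\delta\text{ for all }i<j\Big\}\lesssim\delta^{k(k-1)/2}.$$
\end{proposition}

For the rest of this section, fix $\mu$ and $p$ as in Thm. \ref{thm partition}, and write $r=r(p)$. Choose disjoint closed balls centered at the $p_j$, and let $\mu_j$ be the restriction of $\mu$ to the $j$-th ball. Given $\sigma_j\in C_0^\infty(\R^d)$ and $R\ge1$, put
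\begin{equation}\label{eqn fj}
f_j(x)=\int e(x\cdot\zeta)\,\sigma_j(\zeta/R)\,\widehat{\mu_j}(\zeta)\,d\zeta=\int R^d\,\check\sigma_j\big(R(x-y)\big)\,d\mu_j(y).
\end{equation}
The Frostman condition and the rapid decay of $\check\sigma_j$ give
\begin{equation}\label{eqn sup}
\|f_j\|_\infty\lesssim R^\kappa.
\end{equation}
Implicit constants may depend on the $\sigma_j$ and on other fixed cutoffs, but not on $R$ or $u$.

\begin{lemma}\label{lem L2}
If $1\le|S|\le(d+2)/2$ then, for all $u$ in a neighborhood of $p$,
$$\int_G\prod_{i\in S}|f_i(gu_i)|^2\,dg\lesssim R^{\kappa|S|}.$$
\end{lemma}

\begin{proof}
Let $k=|S|$. By \eqref{eqn sup}, it suffices to show that $\int_G\prod_{i\in S}|f_i(gu_i)|\,dg\lesssim1$. For $x=(x_i)_{i\in S}$ and $\delta>0$, let
$$G(x,\delta)=\{g\in G:\ |gu_i-x_i|\le\delta\text{ for all }i\in S\}.$$
We claim that $G(x,\delta)$ has Haar measure $\lesssim\delta^{dk-k(k-1)/2}$. Indeed, the condition on the first vertex restricts the translation part of $g$ to a set of measure $\lesssim\delta^d$. For $2\le m\le k$, once the images of the first $m-1$ vertices are given, the image of the $m$-th is uniformly distributed on a sphere of dimension $d-m+1$ whose radius is bounded below. This contributes a factor $\lesssim\delta^{d-m+1}$, and the claim follows.

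If $\delta\le1$ and $G(x,\delta)\neq\emptyset$, then $\big||x_i-x_j|^2-|u_i-u_j|^2\big|\lesssim\delta$ for all $i,j\in S$. Thus, by Prop. \ref{prop faces},
$$\int|G(x,\delta)|\,\prod_{i\in S}d\mu_i(x_i)\lesssim\delta^{dk}.$$
For $\delta>1$ this follows from the claim alone. Since the $\check\sigma_i$ decay rapidly,
$$\int_G\prod_{i\in S}|f_i(gu_i)|\,dg\lesssim R^{dk}\sum_{l\ge0}2^{-l(dk+1)}\int\big|G(x,2^l/R)\big|\prod_{i\in S}d\mu_i(x_i)\lesssim\sum_{l\ge0}2^{-l}.\qedhere$$
\end{proof}

The main estimate is the following.

\begin{proposition}\label{prop main}
For each $\xi\in(\R^d)^{d+1}\setminus0$ there is a $c>0$ with the following property. Suppose that $\supp\sigma_j\subset B(\xi_j,c)$ for all $j$, and that $\chi\in C_0^\infty(G)$ is supported within distance $c$ of the identity. Then, for $|u-p|<c$ and $0<\epsilon<1$,
$$\Big|\int_G\chi(g)\prod_{j=0}^df_j(gu_j)\,dg\Big|\lesssim_\epsilon R^{\frac12\left((d+1)\kappa-r(1-\epsilon)\right)}.$$
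\end{proposition}

\begin{proof}
Choose a balanced partition $(X\,|\,Y)$ for which $\rank\omega\ge r$. Then choose $A_1,\dots,A_r\in\kk^p_Y$ and $B_1,\dots,B_r\in\kk^p_X$ so that the matrix $\big(\omega(A_a,B_b)\big)$ is invertible. Writing $A_t=\sum t_aA_a$, we have, for some $c_0>0$,
\begin{equation}\label{eqn c0}
\max_{b}|\omega(A_t,B_b)|\ge c_0|t|,\qquad t\in\R^r.
\end{equation}
These fields are linear combinations of the $Z^p_{ij}$. The same combinations of the $Z^u_{ij}$ define $A^u_t\in\kk^u_Y$ and $B^u_b\in\kk^u_X$. Let $k_t=\exp(A^u_t)$, and put
$$F(g)=\prod_{i\in X}f_i(gu_i),\qquad H(g)=\prod_{j\in Y}f_j(gu_j).$$
Since $k_t$ fixes the vertices in $X$, and the flow of $B_b^u$ fixes those in $Y$,
\begin{equation}\label{eqn invariance}
F(gk_t)=F(g),\qquad \partial_{B^u_b}H=0.
\end{equation}

Let $\eta\ge0$ be a smooth function on $\R^r$ with integral $1$, supported in $|t|\le c$. By \eqref{eqn invariance} and the right invariance of $dg$, the integral to be estimated equals
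$$I=\int_GF(g)\int(\chi H)(gk_t)\,\eta(t)\,dt\,dg.$$
By Cauchy--Schwarz,
\begin{equation}\label{eqn CS}
|I|^2\le\|F\|_{L^2(G)}^2\iint|K(t,\tau)|\,\eta(t)\eta(\tau)\,dt\,d\tau,
\end{equation}
where, with $k=k_\tau^{-1}k_t$,
$$K(t,\tau)=\int_G(\chi H)(gk_t)\,\overline{(\chi H)(gk_\tau)}\,dg=\int_G(\chi H)(gk)\,\overline{(\chi H)(g)}\,dg.$$
By Lemma \ref{lem L2},
\begin{equation}\label{eqn trivial}
\|F\|_{L^2(G)}^2\lesssim R^{\kappa|X|},\qquad |K(t,\tau)|\le\|\chi H\|^2_{L^2(G)}\lesssim R^{\kappa|Y|}.
\end{equation}

We now show that $K$ is negligible away from the diagonal. Use \eqref{eqn fj} to expand $H(gk)$, but not $H(g)$. This writes $K(t,\tau)$ as a superposition, with total weight $O(R^{d|Y|})$, of the integrals
\begin{equation}\label{eqn osc}
\int_Ge\big(R\Psi(g)\big)\,\chi(gk)\,\overline{\chi(g)H(g)}\,dg,\qquad\Psi(g)=\sum_{j\in Y}\zeta_j\cdot gku_j,
\end{equation}
in which $|\zeta_j-\xi_j|\le c$. The vector $ku_j-u_j$ is a smooth function of $(t,\tau)$ which vanishes for $t=\tau$. Its differential at $(0,0)$ is $(t,\tau)\mapsto A^u_{t-\tau}(u_j)$. Hence
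\begin{equation}\label{eqn displacement}
ku_j-u_j=A_{t-\tau}(p_j)+O\big(c|t-\tau|\big).
\end{equation}
Here and in the next two displays, the implicit constants are independent of $c$.

By \eqref{eqn c0}, there is a $b$ with $|\omega(A_{t-\tau},B_b)|\ge c_0|t-\tau|$. Let $B=B^u_b$. For $j\in Y$ we have $B(u_j)=0$, so that $B(ku_j)=B'(ku_j-u_j)$. Thus \eqref{eqn deriv} gives, for all $m\ge1$,
$$\partial_B^m\Psi(g)=\sum_{j\in Y}\zeta_j\cdot g'(B')^m(ku_j-u_j)=O_m\big(|t-\tau|\big).$$
On $\supp\chi$ we have $g'=\mathrm{Id}+O(c)$. The case $m=1$ and \eqref{eqn displacement} therefore yield
$$\partial_B\Psi(g)=\omega(A_{t-\tau},B_b)+O\big(c|t-\tau|\big).$$
Fix $c$ so small that this forces $|\partial_B\Psi|\ge\frac12c_0|t-\tau|$ on $\supp\chi$.

Integrate by parts $M$ times in \eqref{eqn osc} using $\partial_B$. By \eqref{eqn invariance}, no derivative falls on $H(g)$, and so each step gains a factor $(R|t-\tau|)^{-1}$. Together with \eqref{eqn sup}, this gives
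$$|K(t,\tau)|\lesssim_MR^{(d+\kappa)|Y|}\big(R|t-\tau|\big)^{-M}.$$
Hence $K(t,\tau)=O(R^{-r})$ when $|t-\tau|\ge R^{\epsilon-1}$. The remaining pairs $(t,\tau)$ in $\supp\eta\times\supp\eta$ have measure $\lesssim R^{-r(1-\epsilon)}$. By \eqref{eqn CS} and \eqref{eqn trivial},
$$|I|^2\lesssim R^{\kappa|X|}R^{\kappa|Y|}R^{-r(1-\epsilon)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm partition}]
Let $\mathcal K=\{\xi:1\le\max_j|\xi_j|\le4\}$. By compactness, there is a $c>0$ such that the conclusion of Prop. \ref{prop main} holds whenever $\prod_j\supp\sigma_j$ meets $\mathcal K$ and has diameter $\le c$, the support of $\chi$ is within distance $c$ of the identity, and $u\in U:=\{|u-p|<c\}$. We also take $c$ so small that $U$ consists of nondegenerate tuples and lies in the product of the balls defining the $\mu_j$.

Fix such a $\chi\ge0$ which is positive at the identity. Define a finite measure $\nu$ on $(\R^d)^{d+1}$ by
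$$\int w\,d\nu=\iint w(g^{-1}x_0,\dots,g^{-1}x_d)\,\chi(g)\,dg\,d\mu_0(x_0)\cdots d\mu_d(x_d).$$
Since $\Phi$ is invariant under $G$ and $\Delta_d(E)$ is closed, $\Phi(\supp\nu)\subset\Delta_d(E)$.

Let $\varphi$ be a radial Schwartz function on $\R^d$ with $\widehat\varphi=1$ on $B(0,1)$ and $\supp\widehat\varphi\subset B(0,2)$, and let $\varphi_R(x)=R^d\varphi(Rx)$. Convolving $\nu$ with $\varphi_R$ in each of the $d+1$ variables gives the continuous function
$$\nu_R(u)=\int_G\chi(g)\prod_{j=0}^d(\mu_j*\varphi_R)(gu_j)\,dg,$$
and $\nu_R\to\nu$ weakly as $R\to\infty$. By telescoping, $\prod_j\widehat\varphi(\xi_j/2)-\prod_j\widehat\varphi(\xi_j)$ is a sum of $d+1$ tensor products supported in $\mathcal K$. After inserting a fine partition of unity in each $\xi_j$, it becomes a finite sum of functions $\prod_j\sigma_j(\xi_j)$, each supported in a subset of $\mathcal K$ of diameter $\le c$. This decomposition does not depend on $R$. Since $r>(d+1)\kappa$, Prop. \ref{prop main} provides a $\gamma>0$ such that
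$$\sup_{u\in U}|\nu_{2R}(u)-\nu_R(u)|\lesssim R^{-\gamma}.$$
Summing over dyadic $R$, we find that $\nu$ has a continuous density on $U$.

Let $V\subset U$ be the open set on which this density is positive. Then $\Phi(V)$ is open and is contained in $\Delta_d(E)$. Also $\nu(U\setminus V)=0$. By Fubini's theorem, for $\mu^{d+1}$-almost every $x\in U$, the set of $g$ with $\chi(g)>0$ and $g^{-1}x\in U\setminus V$ is null. But every $g$ close enough to the identity satisfies $\chi(g)>0$ and $g^{-1}x\in U$. Hence $g^{-1}x\in V$ for some $g$, and $\Phi(x)=\Phi(g^{-1}x)\in\Phi(V)\subset\Int\Delta_d(E)$.
\end{proof}

\section{Faces of simplices}\label{sec faces}

We now prove Prop. \ref{prop faces}. The argument refines one edge at a time, and is modeled on the counting of simplices over finite fields by Hart and Iosevich \cite{HI08} and Vinh \cite{Vi12}. It begins with the usual estimate for a single edge.

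Fix a Schwartz function $\psi$ on $\R$ with $\widehat\psi=1$ on $[-1,1]$ and $\supp\widehat\psi\subset[-2,2]$. Put $\psi_R(s)=R\psi(Rs)$ and $L_R=\psi_{2R}-\psi_R$, so that $\widehat{L_R}$ is supported in $R\le|\lambda|\le4R$.

\begin{lemma}\label{lem edge}
Let $\mu_1,\mu_2$ be $(d-\kappa)$-Frostman measures with disjoint supports. Then, uniformly in $t\in\R$ and $R\ge1$,
$$\Big|\iint L_R\big(|x-y|^2-t\big)\,a(x)b(y)\,d\mu_1(x)\,d\mu_2(y)\Big|\lesssim R^{\kappa-\frac{d-1}2}\|a\|_{L^2(\mu_1)}\|b\|_{L^2(\mu_2)}.$$
\end{lemma}

\begin{proof}
Let $\theta\in C_0^\infty(\R^d\setminus0)$ be radial and equal to $1$ on $\supp\mu_1-\supp\mu_2$. We may replace the kernel by $T(x-y)$, where $T(z)=\theta(z)L_R(|z|^2-t)$. The function $T$ is radial, is supported in a fixed annulus, and has $\|T\|_1\lesssim1$. The decay of the Fourier transform of surface measure on spheres therefore gives $|\widehat T(\xi)|\lesssim|\xi|^{-(d-1)/2}$. Moreover,
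$$\widehat T(\xi)=\int\widehat{L_R}(\lambda)\,e(-\lambda t)\int\theta(z)\,e\big(\lambda|z|^2-z\cdot\xi\big)\,dz\,d\lambda.$$
Unless $|\xi|$ is comparable to $R$, the phase in $z$ has gradient $\gtrsim R+|\xi|$, so that $\widehat T(\xi)=O((R+|\xi|)^{-M})$ for every $M$. Altogether,
$$|\widehat T(\xi)|\lesssim R^{-\frac{d-1}2}\,w(\xi/R),\qquad w(\xi):=(1+|\xi|^2)^{-d}.$$
The function $\widehat w$ is bounded and rapidly decreasing, and so, as in \eqref{eqn sup}, we have $\sup_x\int R^d|\widehat w(R(x-y))|\,d\mu_1(y)\lesssim R^\kappa$. By Schur's test,
$$\int|\widehat{a\mu_1}(\xi)|^2\,w(\xi/R)\,d\xi\lesssim R^\kappa\|a\|^2_{L^2(\mu_1)},$$
and likewise for $b\mu_2$. The lemma follows from Parseval's formula and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop faces}]
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$. For $R\ge1$ put
$$N_R(t)=\int\prod_{i<j}\psi_R\big(|x_i-x_j|^2-t_{ij}\big)\,d\mu_1(x_1)\cdots d\mu_k(x_k).$$
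We first show that $|N_R(t)|\lesssim1$ for all $t$ and all dyadic $R$. This is clear for $R=1$.

The difference $N_{2R}-N_R$ is a sum of $k(k-1)/2$ integrals. In each of them one edge carries the kernel $L_R$, and every other edge carries $\psi_R$ or $\psi_{2R}$. Suppose that the special edge joins $x_1$ and $x_2$, and let $z=(x_3,\dots,x_k)$. The integrand is then
$$L_R\big(|x_1-x_2|^2-t_{12}\big)\,a(x_1,z)\,b(x_2,z)\,h(z).$$
Here $a$ is the product of the kernels on the $k-2$ other edges at $x_1$, $b$ is the same product for $x_2$, and $h$ collects the edges within $z$. In particular $|a|,|b|\lesssim R^{k-2}$, so that $|a|^2\lesssim R^{k-2}|a|$ and $|b|^2\lesssim R^{k-2}|b|$.

Apply Lemma \ref{lem edge} for fixed $z$, and then Cauchy--Schwarz in $z$. With $d\mu_z=d\mu_3\cdots d\mu_k$, the integral is
\begin{equation}\label{eqn step}
\lesssim R^{\kappa-\frac{d-1}2+k-2}\Big(\iint|ah|\,d\mu_1\,d\mu_z\Big)^{1/2}\Big(\iint|bh|\,d\mu_2\,d\mu_z\Big)^{1/2}.
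\end{equation}
Each of $ah$ and $bh$ is a product over all the edges of a face with $k-1$ vertices, and
$$|\psi_R(s)|+|\psi_{2R}(s)|\lesssim R\sum_{l\in\mathbb Z}(1+|l|)^{-2}\,\mathbf 1_{\{|s-l/R|\le1/R\}}.$$
The induction hypothesis is uniform in $t$, so both integrals in \eqref{eqn step} are $\lesssim1$. Since $k\le(d+2)/2$, the exponent of $R$ is at most $\kappa-\frac12<0$. Summing over dyadic $R$ gives $|N_R(t)|\lesssim1$.

Finally, choose a Schwartz function $P\ge0$ on $\R$ with $P\ge1$ on $[-1,1]$ and $\supp\widehat P\subset[-1,1]$, and put $P_R(s)=RP(Rs)$. Then $P_R=P_R*\psi_R$, and hence
$$\int\prod_{i<j}P_R\big(|x_i-x_j|^2-t_{ij}\big)\,d\mu_1\cdots d\mu_k=\int N_R(t+s)\prod_{i<j}P_R(s_{ij})\,ds\lesssim1.$$
For $\delta\le1$, take $R$ dyadic with $\frac1{2\delta}<R\le\frac1\delta$ to finish the proof. For $\delta>1$ the estimate is trivial.
\end{proof}

\section{Congruence classes of $d$-simplices in $\R^d$}\label{sec simplices}

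To prove Thm. \ref{thm main}, it remains to bound $r(p)$ from below. Let $d\ge5$ and $n=\lfloor(d+1)/2\rfloor$. Call a nondegenerate $p$ \emph{generic} if the gradients $v_i$ of its barycentric coordinates satisfy
\begin{equation}\label{eqn generic}
\det\big(v_j\cdot v_i\big)_{j\in Y,\,i\in X_0}\ne0
\end{equation}
for all disjoint $Y,X_0\subset\{0,\dots,d\}$ with $|Y|=|X_0|=n$.

\begin{lemma}\label{lem generic}
If $\mu$ is $s$-Frostman with $s>d-1$, then $\mu^{d+1}$-almost every tuple is generic.
\end{lemma}

\begin{proof}
Each determinant in \eqref{eqn generic} is a rational function of $p$. We check that it does not vanish identically. Give weight $1$ to the edges of a matching between $Y$ and $X_0$, and a small weight $\epsilon>0$ to all other edges of the complete graph on $\{0,\dots,d\}$. The Laplacian of this weighted graph is positive semidefinite, with kernel spanned by $(1,\dots,1)$. It is therefore the Gram matrix of vectors $v_0,\dots,v_d$ which span $\R^d$ and sum to zero. Let $p_0=0$, and let $p_1,\dots,p_d$ be the basis dual to $v_1,\dots,v_d$. The $v_i$ are then the gradients of the barycentric coordinates of $p$. Up to the order of its columns, the matrix in \eqref{eqn generic} is $-\mathrm{Id}+O(\epsilon)$, which is invertible.

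The nongeneric tuples thus lie in the zero set of a nonzero polynomial. The zero set of a nonzero polynomial on $\R^d$ has dimension at most $d-1$, and so is $\mu$-null. By Fubini's theorem and induction on the number of points, the zero set of a nonzero polynomial on $(\R^d)^{d+1}$ is $\mu^{d+1}$-null.
\end{proof}

\begin{proposition}\label{prop rank}
If $p$ is generic, then $r(p)\ge n-2$.
\end{proposition}

\begin{proof}
Let $\xi\ne0$, and pick $j_0$ with $\xi_{j_0}\ne0$. The $v_i$ with $i\ne j_0$ span $\R^d$, so there is an $i_0\ne j_0$ with $\xi_{j_0}\cdot v_{i_0}\ne0$. Choose a partition $(X\,|\,Y)$ with $|Y|=n$, $j_0\in Y$ and $i_0\in X$. It is balanced. Choose also $X_0\subset X$ with $|X_0|=n$ and $i_0\in X_0$.

For $\alpha\in\R^Y$, write $\ell_\alpha=\sum\alpha_j\ell_j$, $v_\alpha=\sum\alpha_jv_j$ and $\xi_\alpha=\sum\alpha_j\xi_j$. Define $\ell_\beta$ and $v_\beta$ similarly for $\beta\in\R^{X_0}$. On $\R^Y\times\R^{X_0}$ consider the bilinear forms
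$$C(\alpha,\beta)=v_\alpha\cdot v_\beta,\qquad M(\alpha,\beta)=\xi_\alpha\cdot v_\beta.$$
By \eqref{eqn generic}, $C$ is nondegenerate, and by the choice of partition, $M\ne0$. Hence $M(\alpha,\beta)=C(T\alpha,\beta)$ for a nonzero linear map $T:\R^Y\to\R^Y$.

We have linear maps $\Lambda^2\R^Y\to\kk^p_Y$ and $\Lambda^2\R^{X_0}\to\kk^p_X$, given by
$$\alpha\wedge\tilde\alpha\mapsto A=\ell_\alpha v_{\tilde\alpha}-\ell_{\tilde\alpha}v_\alpha,\qquad\beta\wedge\tilde\beta\mapsto B=\ell_\beta v_{\tilde\beta}-\ell_{\tilde\beta}v_\beta.$$
For $j\in Y$ and $w\in\R^d$,
$$A(p_j)=\alpha_jv_{\tilde\alpha}-\tilde\alpha_jv_\alpha,\qquad B'w=(v_\beta\cdot w)v_{\tilde\beta}-(v_{\tilde\beta}\cdot w)v_\beta.$$
Therefore
\begin{align*}
\omega(A,B)&=\xi_\alpha\cdot B'v_{\tilde\alpha}-\xi_{\tilde\alpha}\cdot B'v_\alpha\\
&=C(\tilde\alpha,\beta)M(\alpha,\tilde\beta)-C(\tilde\alpha,\tilde\beta)M(\alpha,\beta)-C(\alpha,\beta)M(\tilde\alpha,\tilde\beta)+C(\alpha,\tilde\beta)M(\tilde\alpha,\beta)\\
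&=-\big\langle T\alpha\wedge\tilde\alpha+\alpha\wedge T\tilde\alpha,\ \beta\wedge\tilde\beta\big\rangle,
\end{align*}
where $\langle\cdot,\cdot\rangle$ is the nondegenerate pairing of $\Lambda^2\R^Y$ and $\Lambda^2\R^{X_0}$ induced by $C$. It follows that $\rank\omega$ is at least the rank of the map
$$D:\Lambda^2\R^Y\to\Lambda^2\R^Y,\qquad D(\alpha\wedge\tilde\alpha)=T\alpha\wedge\tilde\alpha+\alpha\wedge T\tilde\alpha.$$

If $T$ is a nonzero scalar, then $D$ is invertible and has rank $n(n-1)/2\ge n-2$. Otherwise there is an $\alpha$ such that $\alpha$ and $T\alpha$ are linearly independent. Let $W$ be a complement of their span in $\R^Y$. For every nonzero $\tilde\alpha\in W$,
$$\alpha\wedge D(\alpha\wedge\tilde\alpha)=\alpha\wedge T\alpha\wedge\tilde\alpha\ne0.$$
Thus $D$ is injective on $\alpha\wedge W$, which has dimension $n-2$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm main}]
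By Frostman's lemma, $E$ carries an $s$-Frostman measure $\mu$ for some $s>s_d$, so it suffices to prove the second assertion. Decreasing $s$ if necessary, write $s=d-\kappa$ with
$$0<\kappa<\frac{n-2}{d+1}<\frac12.$$
By Prop. \ref{prop rank}, Thm. \ref{thm partition} applies at every generic $p\in(\supp\mu)^{d+1}$. Countably many of the resulting neighborhoods cover the set of such $p$, and by Lemma \ref{lem generic} this set has full $\mu^{d+1}$-measure.
\end{proof}

\section{Nowhere dense sets of congruence classes}\label{sec example}

We conclude with the proof of Thm. \ref{thm example}. We use the following result.

\begin{theorem}\label{thm mathe} {\bf\cite[Thm. 2.3]{Ma17}.}
Let $\mathcal P$ be a countable family of nonzero polynomials with rational coefficients, each a function of finitely many points of $\R^m$, and let $q$ be their maximum degree. Then there is a compact $H\subset\R^m$ with $\hd(H)=m/q$ such that no $P\in\mathcal P$ vanishes at a tuple of distinct points of $H$.
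\end{theorem}

Apply this with $m=1$, taking for $\mathcal P$ all the nonzero rational polynomials of degree at most $2$ in any number of variables. Set
$$E=H\times[0,1]^{d-1},\qquad\text{so that}\qquad\hd(E)=d-\tfrac12.$$
We claim that $E$ contains no nondegenerate simplex all of whose squared edge lengths are rational.

Suppose that $x_0,\dots,x_d$ is such a simplex, and let $h_j\in H$ be the first coordinate of $x_j$. Let $W$ be the invertible matrix with columns $x_j-x_0$, $1\le j\le d$. By polarization, $\Gamma=W^TW$ has rational entries. With $\mathbf e_1$ the first coordinate vector, $w:=(h_j-h_0)_{j=1}^d$ equals $W^T\mathbf e_1$, and hence
\begin{equation}\label{eqn heights}
w^T\Gamma^{-1}w-1=\mathbf e_1^TW(W^TW)^{-1}W^T\mathbf e_1-1=0.
\end{equation}
The left side is a rational polynomial of degree at most $2$ in $h_0,\dots,h_d$. If some of the $h_j$ coincide, identify the corresponding variables. The resulting polynomial has constant term $-1$, so it belongs to $\mathcal P$, and it vanishes at a tuple of distinct points of $H$. This contradiction proves the claim.

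The edge lengths of degenerate simplices lie on the algebraic hypersurface $\det\Gamma=0$. Off this hypersurface, the points of $\R^{d(d+1)/2}$ whose coordinates have rational squares form a dense set, and by the claim $\Delta_d(E)$ contains none of them. Being compact, $\Delta_d(E)$ is nowhere dense. For $d\ge4$ we have $d-\frac12>\frac{d^2+1}{d+1}$, so $\Delta_d(E)$ has positive measure by \eqref{eqn gilp}. This finishes the proof of Thm. \ref{thm example}. Placing the example for $\R^k$ in a $k$-plane of $\R^d$ shows, for $2\le k\le d$, that the threshold for $\Int\Delta_k(E)\neq\emptyset$ is at least $k-\frac12$.
\medskip

As a final comment, $d+1$ is the largest number of points for which a result such as Thm. \ref{thm main} can hold. Any $d+2$ points of $\R^d$ satisfy an affine relation, which is preserved by congruences, and the tuples for which it has rational coefficients are dense. By Thm. \ref{thm mathe} with $q=1$, there is a set of dimension $d$ which contains no such tuple of distinct points. For $d+1$ points, the remaining question is whether $\beta_d=d-\frac12$ for all $d\ge3$. Even for the sets $H\times[0,1]^{d-1}$, this asks whether $\hd(H)>\frac12$ forces solutions of \eqref{eqn heights} for an open set of $\Gamma$, which is a problem of sum-product type.

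\begin{thebibliography}{99}

\bibitem{Fa85} K. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika {\bf32} (1985).

\bibitem{GILP15} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H os--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. {\bf31} (2015); arXiv:1306.3598.

\bibitem{GIT21} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Configuration sets with nonempty interior}, J. Geom. Anal. {\bf31} (2021).

\bibitem{GIT22} A. Greenleaf, A. Iosevich and K. Taylor, \emph{On $k$-point configuration sets with nonempty interior}, Mathematika {\bf68} (2022).

\bibitem{GIT24} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Nonempty interior of configuration sets via microlocal partition optimization}, Math. Z. {\bf306} (2024).

\bibitem{HI08} D. Hart and A. Iosevich, \emph{Ubiquity of simplices in subsets of vector spaces over finite fields}, Anal. Math. {\bf34} (2008).

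\bibitem{Ho85} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{ILLLR26} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.

\bibitem{IL16} A. Iosevich and B. Liu, \emph{Equilateral triangles in subsets of $\R^d$ of large Hausdorff dimension}, arXiv:1603.01907.

\bibitem{IM20} A. Iosevich and \'A. Magyar, \emph{Simplices in thin subsets of Euclidean spaces}, arXiv:2009.04902.

\bibitem{IPP26} A. Iosevich, E. Palsson and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem{Ma17} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. {\bf316} (2017); arXiv:1201.0548.

\bibitem{MS99} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. {\bf204} (1999).

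\bibitem{OAI26} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026.

\bibitem{PRA23} E. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for triangles}, J. Funct. Anal. {\bf284} (2023).

\bibitem{PRA22} E. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for simplices in low dimensions}, arXiv:2208.07198.

\bibitem{PSX26} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.

\bibitem{St20} H. Steinhaus, \emph{Sur les distances des points dans les ensembles de mesure positive}, Fund. Math. {\bf1} (1920).

\bibitem{Vi12} L. A. Vinh, \emph{On kaleidoscopic pseudo-randomness of finite Euclidean graphs}, Discuss. Math. Graph Theory {\bf32} (2012).

\end{thebibliography}

\end{document}
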